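\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\setminus}
\newcommand{\h}[1]{\mathsf{#1}}
\newcommand{\lf}{{\circ}}

\begin{document}

\begin{center}
{\Large\bf The remaining hyperbolic Coxeter $n$-polytopes\\ with $n+3$ facets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\parbox{10cm}{\scriptsize {\it Abstract.}
We consider non-compact hyperbolic Coxeter $n$-polytopes of finite volume with $n+3$ facets, $n\ge6$. We prove that none of them is simple, and that exactly 78 of them have more than one non-simple vertex. These are the cases left open by Tumarkin~\cite{T2,T3}, Roberts~\cite{R}, Ma and Zheng~\cite{MZ}, and Guo, Ma, Zang and Zheng~\cite{GMZZ}. The classification of finite-volume Coxeter $n$-polytopes is thereby extended from $n+2$ to $n+3$ facets.}
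\end{center}

\section{Introduction}

A {\it Coxeter polytope} in $\HH^n$ is a convex polytope all of whose dihedral angles have the form $\pi/k$. These polytopes are the chambers of discrete reflection groups. Those of finite volume are known for $n\le3$ (see~\cite{A}), and also when there are few facets. The simplices are listed in~\cite{L,VS}. The polytopes with $n+2$ facets were found by Kaplinskaja~\cite{Kap}, Esselmann~\cite{E2} and Tumarkin~\cite{T1}.

For $n+3$ facets the following is known. Esselmann~\cite{E1} and Tumarkin~\cite{T3} classified the compact polytopes. Tumarkin~\cite{T2} classified the pyramids and proved that $n\le16$, with a single polytope in $\HH^{16}$. Roberts, in the preprint~\cite{R}, listed the non-pyramids with exactly one non-simple vertex; they have $n\le10$. Computer enumerations give 331 polytopes for $n=4$~\cite{MZ} and 141 for $n=5$~\cite{GMZZ}.

This leaves two classes in dimensions $n\ge6$: simple non-compact polytopes, and polytopes with at least two non-simple vertices. We show that the first class is empty (Theorem~\ref{simple}) and that the second consists of 78 polytopes (Theorem~\ref{main}). This finishes the classification for $n+3$ facets. The proofs need no computer and do not use the results of the previous paragraph.

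Some of the 78 polytopes are known. Those whose diagrams are cycles are Im Hof's~\cite{ImH}, those in $\HH^{14}$ and $\HH^{15}$ are Vinberg's (see~\cite{V1}), and the one in $\HH^{16}$ is Tumarkin's. Our use of Gale diagrams follows~\cite{E2,T1,T2}.

\section{Gale diagrams}

We identify the nodes of the Coxeter diagram $\Sigma$ of a polytope $P$ with the outer unit normals of its facets in $\R^{n,1}$. Put $w_{uv}=-(u,v)$ and $c_k=\cos(\pi/k)$. An edge has {\it label} $k$ if $w_{uv}=c_k$. It is simple for $k=3$ and bold for $k=\infty$, and label 2 means that there is no edge. An edge is dotted if $w_{uv}>1$.

We use the following facts from~\cite[\S\S2--4]{V1}. A connected diagram of signature $(n,1)$, of any corank, determines a unique polytope in $\HH^n$. If the volume is finite, then ordinary faces correspond to elliptic subdiagrams, and ideal vertices to parabolic subdiagrams of rank $n-1$. Moreover, every connected parabolic subdiagram is a component of the diagram of an ideal vertex. A vertex is {\it simple} if it lies on exactly $n$ facets. Its diagram is then elliptic or connected parabolic. A polytope is simple if all its vertices are.

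A minimal non-elliptic diagram is either connected parabolic or a {\it Lann\'er diagram}. By~\cite{L}, a Lann\'er diagram is one of the following: a dotted edge; a triangle; a path of order 3 with a label $\ge5$; a tree of order 4 or 5 with a label 5; a cycle with labels $(3,k,3,l)$, $k\le5$, $l\in\{4,5\}$; the cycle $(3,3,3,3,4)$. It always has a non-simple edge.

Let $\Sigma$ be connected, of signature $(n,1)$ and order $n+3$. Choose a basis of the two-dimensional space of linear relations between the nodes, and let $g_u\in\R^2$ be the pair of coefficients of $u$. The points $g_u$ form the {\it Gale diagram} (see~\cite{G}). The map $z\mapsto(-(z,u))_{u}$ identifies the cone $\{z:(z,u)\le0\text{ for all }u\}$ with $\{\lambda\ge0:\sum\lambda_ug_u=0\}$. Call $J\subset\Sigma$ a {\it circuit} if it is minimal with $0\in{\rm conv}\{g_u:u\in J\}$. The extreme rays of the cone are orthogonal to the complements of circuits. This gives the first two of the following facts; for the third see~\cite[\S6.3]{G}. In the last two the volume is finite, and common points may be ideal.

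\begin{itemize}
\item[(G1)] $P$ has finite volume if and only if $\Sigma\sm J$ is positive semidefinite for every circuit $J$. These are then the diagrams of the vertices.
\item[(G2)] If $P$ is not a pyramid, then all $g_u\ne0$. A set of facets then has no common point if and only if it contains all nodes on one side of some line through $0$ that misses every $g_u$.
\item[(G3)] If $P$ is simple, the nodes fall into $2s+1$ cyclically ordered non-empty blocks. The minimal sets without a common point are the unions of $s$ consecutive blocks.
\end{itemize}

\begin{lemma}[cf.~\cite{T2}]\label{special}
Let $P$ have finite volume and not be a pyramid. Its non-simple vertices correspond to the pairs $g_x,g_y$ of opposite directions. The diagram $\Sigma\sm\{x,y\}$ of such a vertex has two parabolic components, and they lie in the two open half-planes bounded by the line $g_xg_y$.
\end{lemma}

\begin{proof}
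The first claim follows from (G1). The diagram has order $n+1$ and rank $n-1$, so it has two components. Each has an isotropic combination of its nodes with positive coefficients, and these two vectors are positively proportional. This relation is positive on one component, negative on the other, and zero at $x$ and $y$.
\end{proof}

We call such lines {\it special}.

\section{Simple polytopes}

This section is devoted to the following statement. The bound is sharp, since~\cite{GMZZ} contains three examples with $n=5$.

\begin{theorem}\label{simple}
For $n\ge6$, every simple Coxeter polytope of finite volume in $\HH^n$ with $n+3$ facets is compact.
\end{theorem}

Suppose that $P$ is a counterexample. Let $S$ be the diagram of an ideal vertex, and let $x,y,z$ be the other nodes. Since $P$ is simple,
\begin{itemize}
\item[(S1)] $\Sigma$ has no parabolic subdiagram of order less than $n$.
\end{itemize}
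As $P$ is not a simplex, a minimal set of facets without a common point has at most $n$ elements. These sets are therefore exactly the Lann\'er subdiagrams. In particular,
\begin{itemize}
\item[(S2)] $S\cup x$ contains a Lann\'er diagram.
\end{itemize}
Let $U_x$ be the set of $u\in S$ for which $(S\sm u)\cup x$ is elliptic or parabolic. It lies in every Lann\'er subdiagram of $S\cup x$. Each edge $S\sm u$ of $P$ has exactly one end other than $S$, so
$$S=U_x\sqcup U_y\sqcup U_z.$$

Each end of $\wt B_m$, $\wt C_m$, $\wt D_m$ is a double edge or a fork. We number the nodes from one end: either $01$ is the double edge, or $0$ and $1$ are leaves attached to $2$. In $\wt E_m$ we number a longest path $0,1,2,\dots$, starting on a longest arm. The {\it short leaf} of $\wt E_7$ or $\wt E_8$ is the leaf next to the branch node; in $\wt E_8$ it is the node 8, attached to 5. We write $x=(i_k)$ or $x=(i_k,j_l)$ to list the neighbors of $x$ in $S$ with their labels.

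\begin{lemma}\label{U}
Let $|U_x|\ge2$. Then $U_x$ is connected, and for a suitable numbering the following holds.
\begin{itemize}
\item[{\sc(i)}] If $S=\wt A_m$, then $x$ has two neighbors in $S$, and they form $U_x$. The labels are $3,4$ or $4,4$.
\item[{\sc(ii)}] If $S=\wt B_m$, $\wt C_m$ or $\wt D_m$, then $x$ is one of
$$\begin{array}{l|l|l}
\text{end}&x&U_x\\\hline
\text{double edge}&(0_k),\ k\ge5;\quad(0_k,1_l),\ k\ge3,\ l=3,4&\{0,1\}\\
&(0_3,2_3)&\{0,1,2\}\\\hline
\text{fork}&(0_k),\ k\ge7;\quad(0_k,2_3),\ k\ge4;\quad(0_5,1_3)&\{0,2\}\\
&(0_4,1_3)&\{0,1,2\}\\
&(0_5)&\{0,2,3\}
\end{array}$$
\item[{\sc(iii)}] Let $S=\wt E_m$ and $|U_x|\ge3$. Then one of the following holds:
\begin{itemize}
\item $x=(0_5)$, with $U_x=\{0,1,2\}$ for $m=6$ and $U_x=\{0,1,2,3\}$ otherwise;
\item $m=7$, and $U_x$ has three nodes, including the branch node;
\item $m=8$, and $U_x=\{5,6,7\}$ or $\{5,6,8\}$;
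\item $m=8$, $x=(7_4,8_3)$ and $U_x=\{5,6,7,8\}$.
\end{itemize}
If $S=\wt E_6$ and $|U_x|=2$, then all neighbors of $x$ in $S$ lie in $U_x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N$ be the set of neighbors of $x$ in $S$. The diagram $S\cup x$ has no dotted edge since $|U_x|\ge2$, and no bold edge by (S1).

{\bf 1.} Let $S$ be a cycle. If $|N|=1$, the label is at least 5 by (S2), and $U_x=N$ is too small. Suppose that $u\in U_x$ and $|N\sm u|\ge2$. Then $(S\sm u)\cup x$ contains a cycle, so it is $\wt A_{n-1}$. By (S1), $N$ consists of $u$ and its two neighbors. The same would hold for a second node of $U_x$, which is impossible. Hence $N=U_x$ has two nodes. If they are not adjacent, deleting one leaves the other as a branch node, so both labels are 3, contrary to (S2). If they are adjacent, the labels are at most 4 and not both 3.

{\bf 2.} From now on $S$ is a tree. If $|N|=1$, the label is at least 5 by (S2). A node $u\notin N$ then lies in $U_x$ exactly when the component of $x$ in $(S\sm u)\cup x$ has order 2 or is $H_3$ or $H_4$. As $\wt G_2$ is forbidden, this yields the assertions for $|N|=1$.

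Let $|N|\ge2$. Suppose that $(S\sm u)\cup x$ contains a cycle for some $u\in U_x$. Then it is $\wt A_{n-1}$, so $u$ is the short leaf of $\wt E_7$ or $\wt E_8$, and $xu$ has label at least 4 by (S2). After deleting any other node of $S$, this edge lies on a cycle or ends in the branch node $x$. So $U_x=\{u\}$, a contradiction. Thus $U_x$ lies on every cycle. It follows that $N=\{i,j\}$ and that $U_x$ lies on the path from $i$ to $j$.

Let $i,j$ be adjacent, so that $U_x=N$. In case {\sc(ii)} one of them is a leaf. Otherwise deleting each in turn shows that both labels are 3, which gives $\wt A_2$. Deleting the leaf now gives the stated bound on the other label.

{\bf 3.} Let $i,j$ be non-adjacent. The following is seen from the list of parabolic diagrams.
\begin{itemize}
\item[$(*)$] Let $i$ be a leaf, $j$ a non-leaf at distance 2 or 3 from $i$, and $xj$ a simple edge. Then $(S\sm i)\cup x$ contains a diagram $\wt B$ or $\wt D$ of order less than $n$, with two exceptions: $i$ is a short leaf, or $i$ ends a double edge and the distance is 2.
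\end{itemize}

Suppose that $xi$ has label at least 5. For $u\in U_x\sm i$, the component of $xi$ in $(S\sm u)\cup x$ is $H_3$ or $H_4$. So $i$ is a leaf, and $u$ is either $j$ or the neighbor $i^+$ of $i$. These cannot both lie in $U_x$: the two components would share $x$ and $i$ and cover $S\cup x$, giving $n+1\le6$. If $U_x=\{i,j\}$, then deleting $j$ and deleting $i$ show that the hypotheses of $(*)$ hold and the exceptions do not, contrary to (S1). So $U_x=\{i,i^+\}$, the labels are 5 and 3, and the component of $j$ in $S\sm i^+$ has order at most 2. Hence $i,j$ are the leaves of a fork, or $S=\wt E_8$.

Suppose that both labels are at most 4. By (S2) the cycle through $x$ is a Lann\'er diagram. So it has a label 4, and $i,j$ are at distance 2 or 3. An edge of label 4 at $x$ must go to a leaf, or else $\wt B_3$ appears. We may therefore assume that $i$ is a leaf, that exactly one of the edges at $i$ has label 4, and that $xj$ is simple. If $i$ is next to a branch node and the distance is 3, then $\wt B_4$ appears. Together with $(*)$, this leaves $(0_3,2_3)$ and $(0_4,1_3)$ in case {\sc(ii)}. In case {\sc(iii)} it leaves $(7_4,8_3)$ in $\wt E_8$, and a short leaf $i$ with $j$ at distance 2. In the last case $U_x$ contains $j$ and the branch node, and it contains $i$ unless $S=\wt E_8$, $j=4$.
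\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
Place the vertex $S$ at infinity in the upper half-space. The facets of $S$ stand over the walls of a Euclidean simplex $\Delta$. The facet $x$ lies on a hemisphere of radius $r_x$, whose center $o_x\in\Delta$ is at distance $r_xw_{xu}$ from the wall $u$. Moreover,
\begin{equation}\label{dist}
2r_xr_yw_{xy}=|o_x-o_y|^2-r_x^2-r_y^2.
\end{equation}
If all edges of $S$ are simple, take for $\Delta$ the standard alcove, with marks $m_u$ and fundamental weights $\omega_u$. Then
$$r_x^{-1}=\sqrt2\sum_u m_uw_{xu},\qquad o_x=\sqrt2\,r_x\sum_{u\ne0}w_{xu}\omega_u.$$
Decimals below are rounded.

We also use a count of neighbors, as in~\cite{FT}: {\it a subdiagram $H_4$ has at most two neighbors in $\Sigma$}. Indeed, its face has dimension $n-4\ge2$, hence at least $n-3$ facets. These come from nodes not joined to $H_4$.

{\bf 1.} Let $S=\wt A_m$. By Lemma~\ref{U}, $m=5$ and $U_x,U_y,U_z$ are three disjoint edges. Two of $x,y,z$, say $x$ and $y$, carry the same pair of labels. For the labels $4,4$, equation~(\ref{dist}) gives $w_{xy}=2/3$. For $3,4$ it gives $0.145$, $0.236$ or $0.312$, according to their positions. None of these is a number $c_k$.

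{\bf 2.} Let $S=\wt E_7$. Only one of the three sets can have more than two nodes, so their orders are $4,2,2$. The first is $\{0,1,2,3\}$, and then the short leaf lies in no connected pair.

Let $S=\wt E_8$. The only possible partition has $x=(0_5)$, $y=(7_4,8_3)$ and $U_z=\{4\}$. Then~(\ref{dist}) gives $w_{xy}=0.152$, which is impossible.

Let $S=\wt E_6$. We may assume that $x=(0_5)$ and $U_y=\{3,4\}$. The diagram $\{x,0,1,2\}=H_4$ has two neighbors in $S$, so $w_{xy}=0$. This means that $|o_y|^2-r_y^2=r_x^2=3-\sqrt5$. Put $w=w_{y4}$. Since $4\in U_y$, we have $w_{y3}=0$ or $1/2$, and the left side equals $\frac43-\frac1{2w^2}$ or $\frac43-\frac1{1+w}$, respectively. So $w=0.937\in(c_8,c_9)$ or $w=0.756\in(c_4,c_5)$, a contradiction.

{\bf 3.} Let $S=\wt B_m$, $\wt C_m$ or $\wt D_m$. Each end carries at most one set of order $\ge2$. So we may assume that $|U_x|=3$ and that $U_y$ lies at the other end. Either $|U_y|=3$ and $m\in\{5,6\}$, or $|U_y|=2$ and $m=5$.

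Define $\Delta$ by $\zeta_1\ge\dots\ge\zeta_m$, together with $\zeta_1\le1$ or $\zeta_1+\zeta_2\le2$ at one end, and $\zeta_m\ge0$ or $\zeta_{m-1}+\zeta_m\ge0$ at the other. Then $o_x=(\zeta_1,\zeta_2,0,\dots,0)$. Put $e_x=(1-\zeta_1)^2+(1-\zeta_2)^2-r_x^2$, and define $e_y$ symmetrically. Equation~(\ref{dist}) becomes
\begin{equation}\label{chain}
2r_xr_yw_{xy}=e_x+e_y+m-4.
\end{equation}
The values are as follows, with $l=2$ allowed.
$$\begin{array}{l|l|l}
&1/r&e\\\hline
\text{double edge},\ (0_k,1_l)&c_k+\sqrt2c_l&1-(1-c_k^2)r^2\\
\text{double edge},\ (0_3,2_3)&(1+\sqrt2)/2&4\sqrt2-6\\
\text{fork},\ (0_k,2_l)&c_k/\sqrt2+\sqrt2c_l&-(1-c_k^2)r^2\\
\text{fork},\ (0_4,1_3)&(2+\sqrt2)/4&4\sqrt2-6\\
\text{fork},\ (0_5,1_3)&0.926&-0.111
\end{array}$$

Suppose that $x=(0_5)$ at a fork, so that $e_x=-1.056$. The diagram $\{x,0,2,3\}=H_4$ forces $w_{xy}=0$. But either $S=\wt B_5$ and $e_y>0.47$, or $m=6$ and $e_y=4\sqrt2-6$. In both cases the right side of~(\ref{chain}) is positive.

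Hence every set of order 3 comes from $(0_3,2_3)$ or $(0_4,1_3)$. If $|U_y|=3$, then $w_{xy}$ is $0.229$, $0.162$ or $0.114$ for $m=5$. For $m=6$ it is $0.479$, $0.677$ or $0.957\in(c_{10},c_{11})$. If $y$ has type $(0_5,1_3)$ at a fork, then $w_{xy}$ is $0.305$ or $0.215$. All these values are impossible.

In the remaining cases $m=5$, and $K_x=U_x\cup x$ and $K_y=U_y\cup y$ are disjoint Lann\'er diagrams of orders 4 and 3. By (G3) the other two nodes form one block $Z$. Let $X$ be the last block of $K_x$ in the cyclic order $Z,K_x,K_y$.

Suppose that $X=\{x\}$. Then $L=Z\cup U_x$ is a Lann\'er diagram of order 5, and $(Z\cup K_x)\sm u$ is elliptic for every $u\in U_x$. The node $0$ is an end of the edge labeled 4 in the square $K_x$. Taking $u$ opposite to $0$, we see that $0$ is not joined to $Z$. So $0$ is a leaf of $L$, and $L$ is a tree with a label 5. Then $(Z\cup K_x)\sm0$ is connected, has order 5 and has a label 5. It is not elliptic, a contradiction.

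So $X\ne\{x\}$, and $x\cup(K_y\sm u)$ is elliptic for every $u\in K_y$. By~(\ref{chain}), $w_{xy}$ is positive and increases with each of the labels $k,l$ of $y$. Ellipticity now gives $k\le5$ and $w_{xy}\in\{c_3,c_4,c_5\}$. If $y$ is at a fork, then $w_{xy}<0.35$. If $y$ is at a double edge, then $(k,l)=(5,2)$ gives $0.551$ or $0.390$, the pair $(3,3)$ gives $0.832$ or $0.588$, and all other pairs give $w_{xy}>0.84$. This contradiction finishes the proof.
\end{proof}

\section{Polytopes with several non-simple vertices}

In this section $n\ge6$, and $P$ has finite volume, $n+3$ facets and at least two non-simple vertices. It is not a pyramid: the link of the apex of a Coxeter pyramid is a simple polytope, so all other vertices are simple.

We write diagrams as words. A word lists the labels of consecutive edges of a path, and exponents mean repetition. The other symbols are as follows.
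\begin{itemize}
\item $\lf_k$ attaches a leaf, by an edge labeled $k$, to the node where it stands; $\lf=\lf_3$.
\item $[\dots]_l$ joins the ends of the enclosed path by an edge labeled $l$. For $l\ge3$ we call this edge a {\it chord}.
\item $\langle m\rangle$ consists of two paths of $m$ simple edges with common ends. $T$ is $\langle2\rangle$ with its two middle nodes joined by a simple edge.
\item $Q$ stands for any one of $44$, $\langle2\rangle$, $3\lf_43$, chosen independently at each occurrence.
\end{itemize}

Two special lines arrange the nodes in the cyclic order
$$p,\ A,\ p',\ B,\ q',\ C,\ q,\ D,$$
where $p,q'$ lie on one line, $p',q$ lie on the other, and $A,B,C,D$ lie in the open sectors. By Lemma~\ref{special}, $Ap'B\sqcup CqD$ and $DpA\sqcup Bq'C$ are parabolic diagrams with the indicated components. (We omit signs of union.) So $A,B,C,D$ are elliptic, and each is joined only to its two neighbors in the cyclic order. Each component of such a set is joined to both neighbors.

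For an elliptic diagram $X$, let $v_X$ be the orthogonal projection of a node $v\notin X$ to the span of $X$. It is a non-positive combination of the nodes of $X$. The number $1-|v_X|^2$ is Vinberg's local determinant~\cite{V2}. In particular, $|p'_A|^2+|p'_B|^2=1$. For $X\subset B$ put $\kappa(X)=(p'_X,q'_X)\ge0$.

\begin{lemma}\label{ineq}
For every $b\in B$,
\begin{equation}\label{bridge}
w_{p'q'}+2\kappa(B\sm b)\le\kappa(B),
\end{equation}
and the inequality is strict if $D\ne\emptyset$. If $B$ is disconnected, then $D=\emptyset$, the diagram $p'Bq'$ is a cycle, and the two components of $B$ have equal $\kappa$.
\end{lemma}

\begin{proof}
The set $\{b,p,q\}$ is a circuit, so $Ap'(B\sm b)q'C$ is positive semidefinite. If $D\ne\emptyset$, the diagram of this simple vertex is disconnected, hence elliptic. The vectors $p'_B-p'_{B\sm b}$ and $q'_B-q'_{B\sm b}$ have the same direction. Their lengths $d,d'$ therefore satisfy $dd'=\kappa(B)-\kappa(B\sm b)$. The projections of $p',q'$ to the orthogonal complement of $A(B\sm b)C$ have squares $d^2,d'^2$ and product $-w_{p'q'}-\kappa(B\sm b)$. So semidefiniteness is equivalent to~(\ref{bridge}), and definiteness to the strict inequality.

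The number $\kappa(B)$ is a sum of positive terms, one for each component. If there are several, apply~(\ref{bridge}) to the nodes of a component with the least term. We find that there are two equal terms, that $w_{p'q'}=0$, that each component is a path between $p'$ and $q'$, and that equality holds.
\end{proof}

\begin{lemma}\label{empty}
The two special lines can be chosen so that $D=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that every sector between consecutive special lines contains a node. Choose two lines so that no other special line passes through the sectors of $A$ and $C$. Take $a\in A$ and $c\in C$. They are not opposite, so some line through these two sectors misses all nodes and has $a,c$ on the same side. By symmetry we may assume that the other side $M$ consists of $p'Bq'$ and proper subsets of $A$ and $C$.

By (G2), $M$ is not elliptic. It contains no parabolic diagram, since $|M|<n$ and each component of a non-simple vertex contains $A$ or $C$. So $M$ contains a Lann\'er diagram $L$. By (G2) again, $L\supset p'Bq'$.

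Suppose that a third special line passes through $r\in B$. Then $|B|\ge3$, so $L=p'Bq'$ has order 5. The node $r$ disconnects $L$, so $L$ is a tree and has a label 5. But $p'$ and $q'$ are not joined, and every other edge of $L$ lies in a parabolic diagram. This is impossible, so there are just two special lines.

By Lemma~\ref{ineq}, $B$ is connected and $w_{p'q'}<\kappa(B)$. If $p',q'$ are not joined, then $L$ is a tree without label 5, so $|B|=1$. If they are joined, then $L$ is the cycle $p'Bq'$. For Lann\'er cycles of orders 4 and 5 we have $B=A_2,B_2,A_3$ or $B_3$, and $\kappa(B)\le\sqrt2/4<1/2$. So again $|B|=1$.

Let $i,j\in\{3,4,6\}$ be the labels of the two edges at $B$. As $L$ is a Lann\'er diagram and $w_{p'q'}<c_ic_j$, these labels are $4,6$ or $6,6$. The same argument applies to the other pair of sectors, so we may assume the same of $A$. The parabolic diagram $Ap'B$ then has labels $4,4$. Hence $DpA$ and $Bq'C$ both have a label 6 and are of type $\wt G_2$. This gives $n=5$.
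\end{proof}

From now on $D=\emptyset$, so $A$ and $C$ are non-empty and $n=|A|+|B|+|C|+1$. We call $pAp'$ and $qCq'$ the {\it heads} of $\Sigma$, and $p'Bq'$ the {\it bridge}. For $a\in A$ put
\begin{gather*}
\alpha_A=|p'_A|^2,\qquad k_A=\frac{w_{pp'}+(p_A,p'_A)}{\sqrt{\alpha_A}},\\
t_a=1-|p_{A\sm a}|^2,\qquad t'_a=1-\frac{|p'_{A\sm a}|^2}{\alpha_A},\qquad
\gamma_a=\frac{w_{pp'}+(p_{A\sm a},p'_{A\sm a})}{\sqrt{\alpha_At_at'_a}},
\end{gather*}
and $\theta_a=1-\gamma_a^2$. We have $\gamma_a=0$ exactly when deleting $a$ separates $p$ from $p'$ in the head. Such a node is called {\it separating}. The same notation applies to $C$, with $q,q'$ in place of $p,p'$. Finally, put
$$\mu=w_{pq},\qquad \nu=\frac{w_{p'q'}+\kappa(B)}{\sqrt{\alpha_A\alpha_C}}.$$

\begin{table}[htb!]
$$\renewcommand{\arraystretch}{1.3}\arraycolsep=3pt
\begin{array}{l|l|c|c|l|l}
&\text{word from $p$ to $p'$}&\alpha&k^2&\text{separating: }t&\text{others: }(t,t',\theta)\\\hline
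\h R&\infty i,\ i=3,4,6,\infty&c_i^2&1&1&\\
\h A_2&T&1&1&&(\frac34,\frac34,\frac89)\\
\h C_2&44j&2c_j^2&\frac12&1,\frac12&\\
\h G&63i,\ i=3,4,6&\frac43c_i^2&\frac14&1,\frac14&\\
\h G'&363&1&\frac34&1,\frac34&\\
\h G''&3\lf_63&1&1&1&(\frac34,\frac34,\frac89)\\
\h A_3&\langle2\rangle j&2c_j^2&\frac12&\frac12&(\frac23,\frac13,\frac34)\\
\h B_3&3\lf_43j&2c_j^2&\frac12&1,\frac12&(\frac23,\frac13,\frac34)\\
\h C_3&4343&\frac34&\frac13&1,\frac12,\frac13&\\
\h F&3433j&2c_j^2&\frac14&1,\frac34,\frac12,\frac14&\\
\h F'&33433&1&\frac12&1,\frac34,\frac23,\frac12&\\
\h A_5&\langle3\rangle3&\frac34&\frac13&\frac13&(\frac35,\frac15,\frac59),(\frac38,\frac12,\frac89)\\
\h B_5&4\,3^2\lf3^2&\frac58&\frac15&1,\frac12,\frac13,\frac15&(\frac15,\frac9{25},\frac59)\\
\h B_6&4\,3^3\lf3^2&\frac34&\frac16&1,\frac12,\frac13,\frac14,\frac16&(\frac16,\frac49,\frac34)\\
\h A_7&\langle4\rangle3&1&\frac14&\frac14&(\frac47,\frac17,\frac7{16}),(\frac13,\frac13,\frac34),(\frac4{15},\frac35,\frac{15}{16})\\
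\h E_7&3^3\lf3^4&\frac34&\frac13&1,\frac34,\frac23,\frac35,\frac12,\frac13&(\frac47,\frac37,\frac{35}{36})\\
\h E_8&3^2\lf3^5j&2c_j^2&\frac18&1,\frac68,\frac58,\dots,\frac18&(\frac9{16},\frac18,\frac89)
\end{array}$$
\caption{Heads without chords. Here $j=3,4$. A separating node has $t'=k^2/t$ and $\theta=1$. A head with $\alpha=1$ may also be reversed, which exchanges $t$ and $t'$.}
\label{heads}
\end{table}

\begin{lemma}\label{headlist}
Every head is in Table~\ref{heads} or is one of
$$[\infty i]_l\ \ (i=4,6,\infty;\ 3\le l<i),\qquad[444]_3,\qquad[363]_l\ \ (l=3,4,5),\qquad[33433]_3.$$
Adding the chord leaves $\alpha,t,t'$ unchanged. It gives every node $\gamma=c_l/(k\sqrt\alpha)$, and it replaces $k$ by $k(1+\gamma)$.
\end{lemma}

\begin{proof}
The diagram $K=A\cup p$ is connected parabolic. For $u\in K$ put $f(u)=|p'_{K\sm u}|^2$, so that $f(p)=\alpha_A\le1$. For $a\in A$ the set $\{a,q,q'\}$ is a circuit. Its complement is disconnected, hence elliptic, which means that $f(a)<\alpha_A$. So the head is the diagram of a finite-volume simplex, and $p$ is the only maximum point of $f$. We now go through the list of simplices~\cite{VS}.

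If $B=\emptyset$, then $\alpha_A=1$ and the simplex has exactly two ideal vertices. Apart from triangles there are 16 such simplices: 9, 2, 3, 1, 1 in dimensions 3, 4, 5, 8, 9. These are the listed heads with $\alpha=1$.

If $B\ne\emptyset$, there is one ideal vertex. Also $\alpha_A=1-|p'_B|^2\le3/4$, and all labels in $Ap'$ are 3, 4 or 6. This leaves the stated triangles, and it excludes $635$ and the simplex with $K=\wt B_7$, where $\max f=7/8$. The maximum of $f$ is attained more than once in the following cases:
\begin{itemize}
\item $K=\wt A_2,\wt A_4,\wt A_6,\wt B_4,\wt D_4,\dots,\wt D_7,\wt E_6$;
\item $p'$ is attached to the middle of $\wt C_2$, or to both ends of $\wt C_2$ or $\wt C_3$;
\item $p'$ is attached to the leaf on the double edge of $\wt B_3$.
\end{itemize}
All other simplices are listed. The numerical data follow from the definitions.
\end{proof}

We write $\h R^l$ for $[\infty i]_l$, so that $\h R^2=\h R$.

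\begin{lemma}\label{bridgelist}
If $B\ne\emptyset$, then, up to exchanging the heads, the bridge is in Table~\ref{bridges}. All bridges in that table satisfy~(\ref{bridge}).
\end{lemma}

\begin{table}[htb!]
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l}
(\alpha_A,\alpha_C)&\text{word from $p'$ to $q'$, followed by }(\nu^2)\\\hline
(\frac34,\frac34),\ (\frac34,\frac12),\ (\frac34,\frac14)&33\ (\frac19),\quad34\ (\frac13),\quad36\ (1),\text{ respectively}\\
(\frac12,\frac12)&[44]_3\ (4),\quad Q\ (1),\quad343\ (\frac12),\quad3^2\lf3^2\ (\frac14)\\
(\frac12,\frac14)&46\ (3),\quad[46]_3\ (5+2\sqrt6),\quad3343\ (1),\quad3^4\lf3^2\ (\frac12)\\
(\frac14,\frac14)&4334\ (1),\quad\langle4\rangle\ (1)\\
(\frac23,\frac23),\ (\frac23,\frac13)&333\ (\frac1{16}),\quad334\ (\frac14),\text{ respectively}\\
(\frac13,\frac13)&434\ (1),\quad\langle3\rangle\ (1),\quad3^3\lf3^3\ (1)\\
(\frac58,\frac58),\ (\frac58,\frac14)&3333\ (\frac1{25}),\quad3334\ (\frac15),\text{ respectively}
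\end{array}$$
\caption{Bridges.}\label{bridges}
\end{table}

\begin{proof}
The diagram $Ap'B$ is connected parabolic, and $Ap'$ is known from Lemma~\ref{headlist}. This gives the possibilities for $B$ shown below. The node $p'$ is joined to each component by one edge. This edge is simple and goes to the end of a longest simply laced arm, unless another label or node is given in parentheses. We put $B_1=A_1(4)$, $D_2=2A_1$ and $D_3=A_3$(middle).
$$\begin{array}{c|l}
\alpha_A&B\\\hline
3/4,\ 2/3,\ 5/8&A_1,\ A_2,\ A_3,\text{ respectively}\\
1/2&B_m\ (m\ge1),\ D_m\ (m\ge2)\\
1/3&A_2(4),\ A_5(\text{second}),\ E_6,\ 2A_2,\ A_1+A_5\\
1/4&A_1(6),\ A_3(4),\ A_5(\text{middle}),\ A_7(\text{second}),\ B_3(\text{other end}),\\
&D_6(\text{short arm}),\ E_7,\ 2A_3,\ A_2+A_5,\ A_1+B_m,\ A_1+D_m
\end{array}$$
The same list applies to $q'$. We discard $\alpha_A=\alpha_C=1/4$ with $|B|\le2$, since then $n\le5$.

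For disconnected $B$, Lemma~\ref{ineq} leaves $\langle2\rangle$, $\langle3\rangle$ and $\langle4\rangle$. Let $B=A_m$, with attachments at nodes $i\le j$. Then $\kappa(B)$ equals $i(m+1-j)/(m+1)$ times a factor depending only on the labels. So~(\ref{bridge}) forces $i=1$ and $j=m$.

If both attachments are at the same node of $B_m$ or $D_m$ $(m\ge3)$, $E_6$ or $E_7$, then deleting a farthest leaf gives $\kappa(B\sm b)\ge\frac23\kappa(B)$. The same holds for attachments at the two short arms of $D_6$. What remains is $B_2$, the opposite ends of $B_3$ and $E_6$, two leaves of $D_4$, and the long and a short arm of $D_6$.

In all these cases~(\ref{bridge}) holds with $w_{p'q'}=0$. It allows $w_{p'q'}\ge1/2$ only for $[44]_3$ and $[46]_3$.
\end{proof}

Conversely, take two heads from Lemma~\ref{headlist}. Connect $p'$ to $q'$ by a bridge from Table~\ref{bridges} with the right $\alpha_A,\alpha_C$, or by an edge if $\alpha_A=\alpha_C=1$. Join $p$ to $q$, and call the result $\Sigma$.

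\begin{lemma}\label{crit}
The diagram $\Sigma$ determines a polytope of finite volume in $\HH^n$ if and only if the following conditions hold.
\begin{itemize}
\item[{\sc(i)}] $\mu\nu=k_Ak_C$.
\item[{\sc(ii)}] For all $a\in A$ and $c\in C$, with $\theta=\min(\theta_a,\theta_c)$,
$$\mu^2\le\theta\,t_at_c\qquad\text{or}\qquad\nu^2\le\theta\,t'_at'_c.$$
\item[{\sc(iii)}] $\Sigma\sm J$ is positive semidefinite for every circuit $J\subset ABC$ of order 3.
\end{itemize}
Given {\sc(i)} and {\sc(ii)}, condition {\sc(iii)} is void if $\mu\ge1$, and it can fail for $J$ only if $p,p',q,q'$ lie in one component of $\Sigma\sm J$. If all nodes of $A$ and $C$ are separating, {\sc(i)} alone is sufficient.
\end{lemma}

\begin{proof}
{\bf 1.} Project the pairs $(p,\,q'/\sqrt{\alpha_C})$ and $(p'/\sqrt{\alpha_A},\,q)$ to the orthogonal complement of $ABC$. The form vanishes on the span of each pair. The products between the pairs form the matrix $-\left(\begin{smallmatrix}k_A&\mu\\ \nu&k_C\end{smallmatrix}\right)$. So the signature is $(n,1)$ exactly when {\sc(i)} holds.

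Assume {\sc(i)}. Orthogonal isotropic vectors are proportional, so the two parabolic diagrams give two relations. In this basis $p,p',q',q$ lie on consecutive coordinate half-axes, and $A,B,C$ lie in the first three open quadrants.

{\bf 2.} The circuits that do not meet both $A$ and $C$ are
$$\{p,q'\},\ \{p',q\},\ \{a,q,q'\},\ \{c,p,p'\},\ \{b,p,q\},\ \{a,b,q\},\ \{b,c,p\}.$$
The first two have parabolic complements. The other complements are semidefinite by~(\ref{bridge}), the inequality $f(a)<\alpha_A$ from Lemma~\ref{headlist}, and its analog for $C$.

{\bf 3.} Fix $a$ and $c$, and put $\xi=\mu/\sqrt{t_at_c}$, $\xi'=\nu/\sqrt{t'_at'_c}$. Project the six remaining nodes to the orthogonal complement of $(A\sm a)B(C\sm c)$, and denote the normalized projections by hats. The products of distinct vectors are zero, except for
\begin{gather*}
(\hat a,\hat p)=(\hat a,\hat p')=(\hat c,\hat q)=(\hat c,\hat q')=-1,\\
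(\hat p,\hat p')=-\gamma_a,\quad(\hat q,\hat q')=-\gamma_c,\quad(\hat p,\hat q)=-\xi,\quad(\hat p',\hat q')=-\xi'.
\end{gather*}
Hence $k_A=\sqrt{t_at'_a}\,(1+\gamma_a)$, and {\sc(i)} reads $\xi\xi'=(1+\gamma_a)(1+\gamma_c)$. The two relations are
$$(1+\gamma_c)(\hat a+\hat p)=\xi(\hat c+\hat q'),\qquad(1+\gamma_c)(\hat a+\hat p')=\xi'(\hat c+\hat q).$$
So, after rescaling the axes, $g_a$ and $g_c$ have the directions $(1,1)$ and $-(\xi,\xi')$.

If $\xi<\xi'$, then $\{a,c,p'\}$ and $\{a,c,q'\}$ are circuits, and their complements are both semidefinite exactly when $\xi^2\le\theta$. If $\xi>\xi'$, the circuits $\{a,c,p\}$ and $\{a,c,q\}$ give the condition $\xi'^2\le\theta$. If $\xi=\xi'$, then $\{a,c\}$ is a circuit, and the condition is $\gamma_a=\gamma_c=0$. In each case this is {\sc(ii)}. The only circuits left are those in {\sc(iii)}, so (G1) proves the criterion.

{\bf 4.} A circuit $J$ in {\sc(iii)} is either $\{a,b,c\}$ with $\xi<\xi'$, or a subset of $AC$ containing one pair with $\xi<\xi'$ and one with $\xi>\xi'$. By {\sc(ii)}, $\xi<\xi'$ implies $\mu\le\xi<1$. By steps 2 and 3, $\Sigma\sm J$ becomes semidefinite on deleting any one of $p,p',q,q'$. So a component that misses one of these nodes is semidefinite.

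Finally, let $a$ and $c$ be separating. Then $\xi\xi'=\theta=1$, so {\sc(ii)} holds for them, and deleting them separates $p$ from $p'$ in $\Sigma$.
\end{proof}

It remains to solve these conditions.

\begin{theorem}\label{main}
The Coxeter polytopes of finite volume in $\HH^n$, $n\ge6$, with $n+3$ facets and at least two non-simple vertices are exactly the 78 polytopes of Tables~\ref{list1} and~\ref{list2}. There are $23,18,10,16,5$ of them for $n=6,7,8,9,10$, and one for each $n=11,\dots,16$.
\end{theorem}

\noindent{\bf Remark.} In these tables the two ends of each word are identified, and $d$ is a dotted edge of weight $\mu$. The word of $\Sigma$ consists of the first head, the bridge, the second head read backwards, and the edge $pq$.

\begin{table}[htb!]
$$\renewcommand{\arraystretch}{1.15}
\begin{array}{r|l|c||r|l|c}
&\text{diagram}&n&&\text{diagram}&n\\\hline
1&\infty^2\,4433434&6&14&\infty^3\,3\langle4\rangle3&9\\
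2&\infty^3\,433433&6&15&3^3\lf3^3\,44\infty44&9\\
3&\infty^3\,343343&6&16&3^3\lf3^5\,44\infty\infty&10\\
4&6\infty6\,3433343&7&17&3^2\lf3^5\,43\infty\infty4&10\\
5&4^4\,343343&7&18&3^3\lf3^5\,43444&11\\
6&4^5\,33433&7&19&3^3\lf3^7\,434\infty&12\\
7&636\,3433433&7&20&3^5\lf3^5\,43334&13\\
8&636\,4334333&7&21&3^2\lf3^8\lf3^2\,4\infty4&14\\
9&\infty\,434\,3^4\,434&8&22&3^3\lf3^8\lf3^3\,44&15\\
10&434334333433&9&23&3^3\lf3^{10}\lf3^3\,\infty&16\\
11&443343333433&9&24&Q3Q3Q3&6,\dots,9\\
12&(433)^4&9&25&4\infty4\,Q3Q&6,7\\
13&\infty\,334\,3^5\,433&9&26&\infty4\,Q\,333433&7,8
\end{array}$$
\caption{Polytopes without dotted edges. Rows 24, 25, 26 contain $1+2+3+4$, $2+3$ and $1+2$ polytopes, counted by dimension. In row 25 at least one $Q$ differs from $44$.}
\label{list1}
\end{table}

\begin{table}[htb!]
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{r|l|l|l|c|c}
&\text{diagram}&\text{range}&\mu&n&\text{number}\\\hline
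27&[33433]_j\,3\,[\infty\infty]_l\,d&j\le3,\ l\le4&(\sqrt2+2c_j)(1+c_l)&6&6\\
28&4Q\,3\,X\,d&Q\ne44&\sqrt2\,k_X&6&8\\
29&33433\,3\,X\,d&&\sqrt2\,k_X&7&4\\
30&434\,3^3\,[6\infty]_l\,d&l\le4&\sqrt3+2c_l&6&3\\
31&\langle3\rangle\,3^3\,[6\infty]_l\,d&l\le3&\sqrt3+2c_l&8&2\\
32&4\,3^3\lf3^4\,[6\infty]_l\,d&l\le3&(\sqrt3+2c_l)/\sqrt2&9&2\\
33&3^3\lf3^6\,[6\infty]_l\,d&l\le4&\sqrt3+2c_l&10&3\\
34&[\infty4]_j\,3^2\lf3^2\,[4\infty]_l\,d&j\le l\le3&(\sqrt2+2c_j)(\sqrt2+2c_l)&7&3\\
35&44\,3^3\lf3^2\,[4\infty]_l\,d&l\le3&\sqrt2+2c_l&8&2\\
36&Q\,3^3\lf3^2\,4\infty\,d&Q\ne44&\sqrt2&9&2\\
37&[\infty4]_l\,3^4\lf3^3\,\infty\,d&l\le3&\sqrt2+2c_l&9&2
\end{array}$$
\caption{Polytopes with a dotted edge. Here $j,l\ge2$, and $X$ is one of $363$, $[363]_3$, $3\lf_63$, $T$, with $k_X=\sqrt3/2$, $(\sqrt3+1)/2$, $1$, $1$.}
\label{list2}
\end{table}

\begin{proof}
We refer to the conditions of Lemma~\ref{crit}, and we use $|A|+|B|+|C|\ge5$ throughout. By {\sc(i)} the edge $pq$ is present, so $\mu\ge1/2$. If $\mu^2<1$ is rational, it is $\frac14$, $\frac12$ or $\frac34$.

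Let $\tau$ and $\tau'$ be the least values of $t$ and $t'$ in a head. For $\alpha<1$, Table~\ref{heads} shows that $\tau\le k^2$. Condition {\sc(ii)} implies
\begin{equation}\label{rule}
\theta_at'_a<\nu^2\quad\Longrightarrow\quad\mu^2\le\theta_at_a\tau_C,
\end{equation}
and likewise with the heads exchanged. Each of $\h A_3,\h B_3,\h E_8$ has a node with $\theta t=\frac12$ and $\theta t'\le\frac14$. Below, a bracket $[r]$ after a surviving case gives its row in the tables.

\medskip
{\bf 1. The bridge $33$.} Here $\mu=3k_Ak_C$. Suppose that one head is $\h R^l$; it has $\theta=1,\frac23,\frac13,0.127$ for $l=2,3,4,5$. The other head is $\h C_3,\h A_5,\h B_6$ or $\h E_7$, with $\tau'=\frac13,\frac15,\frac16,\frac13$, and all its nodes have $\theta t'\ge\frac19$. As $\mu>1$, condition {\sc(ii)} says that $\theta(\h R^l)\tau'\ge\frac19$. This gives [30--33].

Let neither head be $\h R^l$. If one is $\h A_5$, then $\mu^2\ge\frac12$, and its node with $(\theta t,\theta t')=(\frac13,\frac19)$ violates {\sc(ii)} against any node with $t'<1$. The pair $\h B_6\h B_6$ fails as well, since $\mu^2=\frac14>\theta t$ and $\theta t'\tau'=\frac1{18}$ at the non-separating node. There remain $\h C_3\h C_3$~[9], $\h C_3\h E_7$~[19], $\h E_7\h E_7$~[23], $\h B_6\h C_3$~[18] and $\h B_6\h E_7$~[22].

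\medskip
{\bf 2. The bridges $34$ and $36$.} For $36$ we get $\mu^2=\frac13$ or $\frac16$, which is impossible. For $34$ we have $\mu^2=3k_A^2k_C^2$.

If the second head is $\h A_3,\h B_3$ or $\h E_8$, then $\mu^2\le\tau_A/2$ by~(\ref{rule}). So the first head is $\h R^l$; but then $\mu^2=\frac38$ or $\mu^2>\frac12$. If the first head is $\h A_5$, then~(\ref{rule}) gives $k_C^2\le\tau_C/3$, which is false. In the other cases a chord makes $\mu>1$, while the other head has $\tau'\le\frac13$, so {\sc(ii)} fails. The pair $\h B_6\h F$ has $\mu^2=\frac18$. The pair $\h B_6\h C_2$ violates {\sc(ii)}, since $\mu^2=\frac14>\theta t$ and $\theta t'\tau'_C=\frac16$.

There remain $\h R\h F$~[4], $\h B_6\h R$~[15], the head $\h C_3$ with $\h R,\h C_2,\h F$~[1, 5, 10], and the head $\h E_7$ with $\h R,\h C_2,\h F$~[16, 18, 20].

\medskip
{\bf 3. Bridges with $\alpha_A=\alpha_C=\frac12$.} The heads are $\h R,\h R^3,\h C_2,\h A_3,\h B_3,\h F,\h E_8$. The head $\h R^3$ has $k=1+1/\sqrt2$ and $\theta=\frac12$.

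For $[44]_3$ we get $\mu<\frac12$ or $\mu=(1+\sqrt2)/4$, and both are impossible.

For $Q$ we have $\mu=k_Ak_C$, and~(\ref{rule}) excludes $\h R^3$. The bound $\mu\ge\frac12$ leaves two heads from $\h C_2,\h A_3,\h B_3$~[24], one of these with $\h R$~[25], and $\h R\h F$~[26].

For $343$ we have $\mu^2=2k_A^2k_C^2$. Rule~(\ref{rule}) excludes $\h A_3$, $\h B_3$ and the pair $\h E_8\h R^3$. The pairs $\h R^3\h C_2$ and $\h R^3\h F$ have $\mu>1$ and violate {\sc(ii)}. The bound $\mu\ge\frac12$ leaves $\h R$ with $\h C_2,\h F,\h E_8$~[1, 9, 19], and $\h C_2$ with $\h C_2,\h F$~[6, 11].

For $3^2\lf3^2$ we have $\mu=2k_Ak_C$. If one head is $\h R^3$, then $\mu>1$, and {\sc(ii)} requires $\tau'\ge\frac12$ of the other head, which is therefore $\h R,\h R^3$ or $\h C_2$. If the first head is $\h A_3$ or $\h B_3$, then {\sc(ii)} requires $t_c\ge4k_C^2$ whenever $t'_c<1$. Among the heads without chords only $\h R$ satisfies this. Together with $\h R\h R$ and $\h R\h C_2$ we obtain [34--36]. The other pairs with $\mu\ge\frac12$ are $\h R$ with $\h F,\h E_8$~[17, 21], $\h C_2$ with $\h C_2,\h F,\h E_8$~[15, 18, 22], and $\h F\h F$~[20].

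\medskip
{\bf 4. The other bridges.} Let $(\alpha_A,\alpha_C)=(\frac12,\frac14)$. The second head is $\h R$, so $\mu=k_A/\nu$. The bridges $46$ and $[46]_3$ give $\mu^2\le\frac16$. For $3343$, the head $\h R^3$ violates {\sc(ii)} and $\h E_8$ gives $\mu^2=\frac18$. This leaves $\h R$~[2], $\h C_2,\h A_3,\h B_3$~[26] and $\h F$~[13]. For $3^4\lf3^2$, rule~(\ref{rule}) excludes $\h A_3$ and $\h B_3$. This leaves $\h R,\h R^3$~[37] and $\h C_2,\h F,\h E_8$~[16, 19, 23].

For the remaining bridges the heads are determined by $\alpha_A$ and $\alpha_C$. The bridges with $\alpha_A=\alpha_C=\frac13$ give $\mu=\frac14$. The bridge $334$ gives $\mu=\frac12$~[7]. The bridges $4334$, $\langle4\rangle$, $333$, $3333$, $3334$ give $\mu=1$~[3, 14, 4, 21, 17].

\medskip
{\bf 5. $B=\emptyset$, with a dotted edge.} Now $\nu=w_{p'q'}\ge\frac12$, and reversing both heads exchanges $\mu$ and $\nu$. So let $\mu>1$ and $|A|\ge|C|$. Condition {\sc(ii)} says that $\nu^2\le\theta t'_at'_c$ for all $a,c$.

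Let the second head be $\h R^l$, so that $|A|\ge4$. The heads $\h F,\h A_7,\h E_8$ have $\tau'\le\frac14$ in both orientations. They force $l=2$ and $\nu=\frac12$, and then $\mu=2k_A\le1$. So the first head is $[33433]_j$ with $j\le3$. Here $\nu^2=\frac12$ would force $j=l=2$ and $\mu=1$. Hence $\nu=\frac12$ and $l\le4$~[27].

Let $|C|\ge2$. Then $\tau'_C\le\frac34$, so $\theta_at'_a\ge\frac13$ for all $a$. As $|A|\ge3$, the first head is $\h F'$ or a reversed $\h A_3$ or $\h B_3$, and $k_A^2=\tau'_A=\frac12$. Condition {\sc(ii)} now says that $\nu=\frac12$ and $\theta_ct'_c\ge\frac12$ for all $c$. Also $\mu>1$ means $k_C^2>\frac12$. This leaves the four heads $X$ of Table~\ref{list2}~[28, 29].

\medskip
{\bf 6. $B=\emptyset$ and $\mu,\nu\le1$.} Suppose that $pp'$ is a chord. Then $\xi\ne\xi'$ for all pairs $a,c$. If $\xi-\xi'$ had constant sign, a line would separate $\{p,q\}$ or $\{p',q'\}$ from the other nodes. By (G2) one of these edges would be dotted. So both signs occur, and $AC$ contains a circuit of order 3. Hence the diagram $\{q,p,p',q'\}$ is elliptic, and $\mu\nu\le c_3c_5<0.41$. But $k_Ak_C\ge(1+\sqrt2)/(2\sqrt8)>0.42$. Thus neither head has a chord.

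It follows that $\mu^2\nu^2$ is rational. The Galois conjugates of $c_i^2$, $i\ge3$, are positive and do not exceed $c_i^2$. So both factors are rational, and $\mu^2,\nu^2\in\{\frac14,\frac12,\frac34,1\}$. We treat the heads with non-separating nodes in turn. Each is taken as the first head, oriented as in Table~\ref{heads}, and is omitted from the later cases.

{\it The head $\h A_7$.} Rule~(\ref{rule}) gives $\mu^2\le\tau_C/4$. So the second head is $\h R$ and $\mu=\frac12$~[14].

{\it The head $\h E_8$.} Rule~(\ref{rule}) gives $\mu^2\le\tau_C/2$. The second head $\h R$ gives [16, 17]. For any other we get $\mu^2=\frac14$, $\tau_C\ge\frac12$ and $\nu^2=k_C^2/2\in\{\frac14,\frac12\}$. A non-separating node of $C$ then violates {\sc(ii)} against the node of $\h E_8$ with $(t,t')=(\frac14,\frac12)$. This leaves $\h C_2$ and $\h F'$~[18, 20].

{\it The heads $\h A_3,\h B_3$.} Here $|C|\ge2$. Each node $c$ must satisfy $\mu^2\le t_c/2$, unless $\nu=\frac12$ and $t'_c=1$. If $\nu>\frac12$, then $\mu=\frac12$, $\tau_C\ge\frac12$ and $\nu^2=2k_C^2\le1$. So $\nu=1$, and the second head is $\h C_2$, an unreversed $\h A_3$ or $\h B_3$~[25], or $\h F'$~[26]. If $\nu=\frac12$, then $\mu^2=2k_C^2\le\frac12$, and the second head is $\h F$ or $\h G$. For $\h F$ the node with $t=t'=\frac12$ violates {\sc(ii)}. For $\h G$, the two nodes of $C$ and a non-separating node of $A$ form a circuit. Its complement is the indefinite path $43343$, so {\sc(iii)} fails.

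{\it The heads $\h A_2,\h G''$.} The second head is $\h F$ or $\h F'$, and $\mu\nu=k_C$. If $\nu=1$, then {\sc(ii)} fails at the node with $t_c=k_C^2$, and the case $\mu=1$ is symmetric. Otherwise the head is $\h F$ and $\mu^2=\nu^2=\frac12$, and {\sc(ii)} fails at the node with $t=t'=\frac12$.

{\it All nodes separating.} One head is $\h F$ or $\h F'$. The solutions of {\sc(i)}, in all orientations, give the following rows.
$$\begin{array}{c|c|c|c|c|c|c}
&\h R&\h C_2&\h G&\h G'&\h F&\h F'\\\hline
\h F&1,2,3&5,6&7&7,8&10,12&10,11\\
\h F'&2&6,26&8&7&10,11&12,13
\end{array}$$

\medskip
{\bf 7. Existence.} Each of the rows 1--20 has appeared above with heads all of whose nodes are separating. So {\sc(i)} suffices for them.

Rows 27--37 have $\mu>1$. We have $\mu=1$ for row 21 with the bridge $3333$, for row 23 with the bridge $33$, and for rows 25 and 26 as found in step 6, after reversing both heads. In all these cases Table~\ref{heads} and Lemma~\ref{headlist} give $\nu^2\le\theta t'_at'_c$ for all $a,c$. So {\sc(ii)} holds and {\sc(iii)} is void.

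In rows 22 and 24, as found in step 3, we have $\mu^2=\frac14\le\theta t_at_c$ for all $a,c$. So {\sc(ii)} holds and $\xi\le\xi'$ always. The circuits in {\sc(iii)} therefore have the form $\{a,b,c\}$. If the complement keeps $p,p',q,q'$ connected, then at least two of $a,b,c$ are attached leaves or middle nodes of $\langle2\rangle$. The complement then has components of types $A$, $B$, $D$ only, or it is $\wt A_8$. So {\sc(iii)} holds.

Each of these polytopes has the two non-simple vertices $\Sigma\sm\{p,q'\}$ and $\Sigma\sm\{p',q\}$. The 78 diagrams are pairwise non-isomorphic, and the theorem follows.
\end{proof}

\noindent{\bf Remark.} By Theorems~\ref{simple} and~\ref{main}, a finite-volume Coxeter polytope with $n+3$ facets and $n\ge6$ is compact~\cite{T3}, is a pyramid~\cite{T2}, is a non-pyramid with one non-simple vertex~\cite{R}, or appears in Table~\ref{list1} or~\ref{list2}. With the bounds in~\cite{E1,R}, it follows that each dimension $11\le n\le16$ contains exactly one such polytope that is not a pyramid.

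\end{document}
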